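# Integer Programming in Fixed Dimension in Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Take $m$ convex constraints in $\mathbb R^d$, for a fixed $d$, each available through its own separation oracle. We want the integer point with $s$-bit coordinates that satisfies all of them and minimizes a linear objective. We show that it can be found with $O(m+s)$ oracle calls and arithmetic operations in expectation, and that this number of calls is optimal.

When the constraints are explicit linear inequalities, we obtain the same bound deterministically. Integer programs in any fixed dimension can therefore be solved in linear time. To the best of our knowledge this was known only for $d\le 2$, and the best bound for $d\ge3$ was Eisenbrand's expected $O(m+s\log m)$ from 2003.

## 1. Introduction

### 1.1. Background

**Linear programming in low dimensions.** Megiddo [Meg84] showed that a linear program with $m$ constraints and a fixed number of variables can be solved with $O(m)$ arithmetic operations. For integer programs one also expects a dependence on the bit length $s$ of the coefficients. Computing a greatest common divisor is an integer program in two variables, and Euclid's algorithm takes $\Theta(s)$ steps. The natural goal is thus $O(m+s)$.

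**Integer programming in low dimensions.** Lenstra [Len83] gave the first polynomial algorithm in every fixed dimension. Clarkson [Cla95] reduced the problem, with $O(m)$ expected work, to an expected $O(\log m)$ programs of constant size. Eisenbrand [Eis03] solved each of these in $O(s)$ operations, for an expected total of $O(m+s\log m)$. Eisenbrand and Laue [EL05] then reached $O(m+s)$ in the plane. These papers leave open whether the planar bound holds in higher dimensions. See [Eis10] for a survey.

**Where the logarithm comes from.** Clarkson's method guesses a few relevant constraints and solves the resulting program to full precision. If the guess was wrong, all $s$ bits are computed again. To obtain a sum $m+s$, a wrong guess must cost much less than $s$.

### 1.2. Problem and motivation

**The problem.** The input consists of closed convex sets $K_1,\dots,K_m\subseteq\mathbb R^d$, an integer $s\geq 2$, and a vector $c\in\mathbb Z^d$ with $O(s)$-bit entries. Put
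$$Q=[-2^s,2^s]^d,\qquad K=Q\cap K_1\cap\dots\cap K_m .$$
We must minimize $c\cdot x$ over $K\cap\mathbb Z^d$, or report that this set is empty.

**Two kinds of constraints.** A *linear* constraint is an explicit inequality with $O(s)$-bit integer coefficients. An *oracle* constraint $K_i$ can only be queried. Given a rational point $p$, the oracle either accepts it, if $p\in K_i$, or returns a nonzero integer vector $a$ with $a\cdot y<a\cdot p$ for all $y\in K_i$. The bit length of $a$ is linear in $s$ plus the bit length of $p$. A linear constraint is also an oracle constraint.

**The cost model.** As in [Eis03, EL05], we count arithmetic operations, comparisons and floors on rationals with $O(s)$ bits. An oracle call, and drawing or handling an index in $\{1,\dots,m\}$, also count as one operation each. All hidden constants may depend on $d$.

### 1.3. Additional motivation & previous work

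**Active learning.** Our starting point is the greedy algorithm of Har-Peled, Jones and Rahul [HJR20] for classifying points against an unknown convex body. It queries a centerpoint of a large set of unclassified points, and profits from either answer. An answer of "outside" removes a constant fraction of that set. An answer of "inside" enlarges an inner approximation, and is charged to tuples (the edges of a visibility graph or hypergraph) that disappear for good.

We use the same accounting, with tuples of constraints in place of tuples of points. A few queries near the center of the current region either remove a constant fraction of its volume, or exhibit an inner simplex that disposes of one tuple permanently. The two budgets are separate, so the costs add.

**Separation oracles.** For a single oracle, $O(s)$ calls suffice in fixed dimension [BO17, Bas23]. Merging $m$ oracles into one gives $O(ms)$ calls, and Clarkson's reduction gives $O(m+s\log m)$. On the line, the problem amounts to finding a maximum with threshold queries, for which Gao et al. [GGKRS93] proved a tight $\Theta(m+s)$ bound.

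**Borrowed tools.** Slicing along a flat direction is due to Lenstra. Sliding the objective until the remaining region is barely flat is due to Eisenbrand. Shrinking the number of constraints and the precision together is in the spirit of [EL05]. We also use Clarkson's sampling, shallow cuts (see [GLS88]), and the construction of nets by grouping [CM96, Cha18]. Work on the dependence on $d$, such as [RR23], is orthogonal to ours.

### 1.4. Our results

**(A)** For oracle constraints we give an algorithm that is always correct and performs $O(m+s)$ operations in expectation (Theorem 3.6). This already answers the question of Section 1.1 for randomized algorithms. The number of oracle calls is optimal (Lemma 3.7).

**(B)** For linear constraints we give a deterministic algorithm with $O(m+s)$ operations (Theorem 4.5).

**(C)** The bound extends to integer programs without a bounding box, and to convex polynomial programs of fixed degree (Section 5).

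## 2. From caps to hyperplanes

### 2.1. Preliminaries

We first tabulate the powers $2^j$ with $|j|=O(s)$. We also replace $c$ by $M^dc+(1,M,\dots,M^{d-1})$, where $M=2^{s+2}$. This preserves strict comparisons between lattice points of $Q$ and breaks all ties. Hence $c\neq0$, and the optimal lattice point is unique. We assume $m\ge1$.

The *width* of a compact convex set $C$ in direction $w$ is
$$\operatorname{wd}_w(C)=\max_{x\in C}w\cdot x-\min_{x\in C}w\cdot x .$$
Its *lattice width* $\operatorname{lw}(C)$ is the minimum of $\operatorname{wd}_w(C)$ over nonzero $w\in\mathbb Z^d$. We use the following known results.

- **Helly and Doignon [Doi73].** If finitely many convex sets have no common point, then at most $d+1$ of them have none. If they have no common lattice point, then at most $2^d$ of them have none.
- **Quantitative Helly [BKP82].** There is a constant $c_d\in(0,1]$ with the following property. If any $2d$ or fewer members of a finite family of convex sets intersect in volume at least $v$, then the whole family intersects in volume at least $c_dv$.
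- **Flatness (Khinchine; see [Eis10]).** There is an integer $\omega=\omega(d)$ such that $\operatorname{lw}(C)>\omega$ implies that $C$ contains a lattice point.
- **Linear programming [Meg84, CM96].** A linear function can be optimized over a polytope with $m$ inequalities in $O(m)$ deterministic operations. One obtains an optimal vertex and a *basis*, that is, at most $d$ of the inequalities that alone imply the optimal bound.

**Lemma 2.1.** *Let $C$ be a convex body and $w\neq0$. A slab $\{\beta\le w\cdot x\le\beta+\delta\}$ contains at most a fraction $d\delta/\operatorname{wd}_w(C)$ of the volume of $C$. In particular, every convex body $C'\subseteq C$ satisfies*
$$\operatorname{wd}_w(C')\ge \frac{\operatorname{vol}C'}{d\operatorname{vol}C}\operatorname{wd}_w(C).$$

*Proof.* Scale $w$ to unit length, and let $A$ be the largest $(d-1)$-volume of a section of $C$ orthogonal to $w$. The slab contains volume at most $A\delta$. The cones from that section to the two extreme points of $C$ have total volume $A\operatorname{wd}_w(C)/d$. For the second claim, take the thinnest slab containing $C'$. ∎

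### 2.2. Updating a reduced basis

A full-dimensional simplex $T$ with vertices $t_0,\dots,t_d$ defines the Euclidean norm
$$\|w\|_T=\Bigl(\sum_{i=1}^d\bigl(w\cdot(t_i-t_0)\bigr)^2\Bigr)^{1/2}.$$
This norm is within a constant factor of $\operatorname{wd}_w(T)$, and $\mathbb Z^d$ has determinant $d!\operatorname{vol}T$ under it. All our simplices have $O(s)$-bit vertices, so their norms are within a factor $2^{O(s)}$ of the standard norm.

*Reduced* means LLL-reduced [LLL82]. Let $w_1,\dots,w_d$ be a reduced basis of $\mathbb Z^d$ for a norm with determinant $\Delta$ and successive minima $\lambda_i$. Then $\|w_i\|=\Theta(\lambda_i)$ and $\prod_i\|w_i\|=O(\Delta)$. It follows that
$$\|w_1\|=O(\Delta^{1/d}),\qquad\text{and}\qquad |x_i|=O\bigl(\|w\|/\|w_1\|\bigr)\ \text{ for } w=\textstyle\sum_i x_iw_i, \tag{2.1}$$
where the second bound uses Cramer's rule.

A basis is *adapted* to a convex body $C$ if it is reduced for a norm within a constant factor of $w\mapsto\operatorname{wd}_w(C)$. In that case $\operatorname{wd}_{w_1}(C)=O(\operatorname{lw}(C))$.

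The next lemma is the usual potential argument for LLL, applied with a warm start.

**Lemma 2.2.** *Suppose that two such norms are within a factor $2^\sigma$ of each other. A basis reduced for the first can be reduced for the second in $O(1+\sigma)$ operations. In particular, reducing the standard basis takes $O(s)$ operations.*

*Proof.* Let $D_k$ be the $k$-volume spanned by the first $k$ basis vectors. By Minkowski's second theorem, any $k$ independent lattice vectors span volume $\Omega(\lambda_1\cdots\lambda_k)$. So, in the first norm, the given basis minimizes $\prod_kD_k$ up to a constant factor.

Changing the norm changes each $k$-volume by a factor of at most $2^{k\sigma}$. In the second norm, the product is therefore within $2^{O(1+\sigma)}$ of its minimum over all bases. Each LLL swap multiplies it by at most $\sqrt{3/4}$. Between swaps, we size-reduce the whole basis in $O(1)$ operations.

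The largest Gram–Schmidt length never increases, so all entries keep $O(s)$ bits. At the end $\|w_i\|=O(\lambda_d)$, so this bound does not deteriorate under repeated use. ∎

### 2.3. Caps and slices

To *slice* an instance is to compute a nonzero $w\in\mathbb Z^d$ and $O(1)$ integers $\beta$, all with $O(s)$ bits, such that the optimal lattice point, if there is one, lies on one of the hyperplanes $w\cdot x=\beta$.

**Lemma 2.3.** *In $O(m+s)$ operations, a sliced instance reduces to $O(1)$ instances in dimension $d-1$. Each has $m+2d$ constraints and parameter $O(s)$. Linear constraints stay linear.*

*Proof.* For each hyperplane, run the extended Euclidean algorithm $d-1$ times. This either shows that it has no lattice point, or parametrizes its lattice points as $x_0+Uy$ with $y\in\mathbb Z^{d-1}$. The data have $O(s)$ bits. The $2d$ inequalities of $Q$ become constraints, and they confine $y$ to a box of side $2^{O(s)}$.

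An oracle answer $a$ becomes $U^{\mathsf T}a$. If this vector is zero, the constraint misses the hyperplane, and any nonzero vector is a correct answer. ∎

In dimension zero we just check the constraints. Both of our theorems follow by induction on $d$.

Suppose that $K$ is full-dimensional. Let $\alpha=\min_K c\cdot x$ be the continuous optimum, attained at $x^*$. Suppose that we know a number $\ell$ with $\ell\le\alpha\le\ell+1/2$. Let $J=O(s)$ be the least integer with $2^J\ge\operatorname{wd}_c(Q)+1$. The *caps* are
$$K(j)=K\cap\{c\cdot x\le \ell+2^j\},\qquad j=0,\dots,J,$$
and $K(J)=K$. Convexity gives
$$x^*+2^{j-k-1}\bigl(K(k)-x^*\bigr)\subseteq K(j)\subseteq K(k)\qquad\text{for } j\le k. \tag{2.2}$$

**Lemma 2.4.** *Suppose that $K(j+1)$ contains a lattice point. Suppose also that either $j=-1$, or we know a nonzero integer vector $w$ and an interval $I$ of length $O(1)$ containing $w\cdot K(j)$. Then we can slice the instance in $O(1)$ operations.*

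*Proof.* The optimal lattice point $z$ lies in $K(j+1)$. If $j=-1$, then $c\cdot z$ is an integer in $[\ell,\ell+1]$. Otherwise, (2.2) gives $w\cdot z\in I+3(I-I)$. ∎

## 3. The algorithm for oracle constraints

Most of the work is for small $m$. We first slice an instance in $O(s+m^{3d}\sqrt s)$ operations, and then bring $m$ down by sampling.

### 3.1. Operations

A *cell* is the intersection of $Q$ with $O(1)$ halfspaces that have $O(s)$-bit coefficients. Its vertices and its volume take $O(1)$ operations to compute.

To *compress* a cell, keep $Q$ together with the set of at most $2d$ other inequalities that gives the least volume. By the quantitative Helly theorem, the volume grows by a factor of at most $1/c_d$.

Every volume threshold below is at least a fixed $\nu_{\min}=2^{-O(s)}$. All queries are made on one fixed dyadic grid of mesh $2^{-O(s)}$. Every coefficient is therefore obtained in boundedly many operations from the input, a grid point, an oracle answer or a tabulated power of two. In particular, bit lengths do not grow from step to step.

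**Lemma 3.1.** *There is a constant $\eta>0$ with the following property. Given a cell $O$ with $\operatorname{vol}O\ge\nu_{\min}$, we can compute in $O(1)$ operations $d+1$ grid points of $O$, called its probes, such that:*

1. *every hyperplane through a probe has volume at least $\eta\operatorname{vol}O$ of $O$ on each side; and*
2. *the convex hull of the probes has volume at least $\eta\operatorname{vol}O$.*

*Proof.* Let $T$ be a largest simplex spanned by vertices of $O$. Let $o$ be its centroid and put $S=T-o$. By maximality, all barycentric coordinates of points of $O$ are at most $1$. Hence
$$T\subseteq O\subseteq o-dS. \tag{3.1}$$
In particular, $\operatorname{vol}T\ge d^{-d}\operatorname{vol}O$. The symmetric body $S_0=S\cap(-S)$ contains $-S/d$. Since $T\subseteq Q$ has volume at least $2^{-O(s)}$, the body $S_0$ contains a cube of side $2^{-O(s)}$ centered at the origin.

For each vertex $t_i$ of $T$, round $(o+t_i)/2$ to a grid point $p_i$, with error in $S_0/4$. Then $p_i\in o+3S/4$, so $p_i+S_0/4\subseteq T$. Every hyperplane through $p_i$ bisects $p_i+S_0/4$, which proves (1).

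Comparing support functions shows that the hull of the points $p_i$ contains $o+S/4$, which proves (2). We may take $\eta=(4d^2)^{-d}/2$. ∎

A *run* from a cell $O_0$ with *floor* $\nu$ repeatedly intersects the current cell with a halfspace whose boundary passes through one of its probes. We call this halfspace a *cut*. The run stops as soon as the volume is below $\nu$.

Fix a constant $r$ with $(1-\eta)^r\le c_d/2$. After every $r$th cut, unless the run has stopped, keep only the set of at most $2d$ current cuts that gives the least volume together with $O_0$. Lemma 3.1 and the quantitative Helly theorem give three properties.

- **(R1)** The current cell is the intersection of $O_0$ with $O(1)$ cuts.
- **(R2)** Each group of $r$ cuts, with the pruning that follows it, at least halves the volume.
- **(R3)** The volume never exceeds an earlier volume by more than a factor $1/c_d$.

### 3.2. Removing volume or retiring a tuple

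For a set $B$ of constraints, let $K_B$ be their intersection with $Q$. The next lemma is where the accounting of [HJR20] enters.

**Lemma 3.2.** *There is a constant $\kappa>0$ with the following property. Given a cell $O_0$ and a floor $\nu\ge\nu_{\min}$, we can compute a cell $O$ that is the intersection of $O_0$ with $O(1)$ halfspaces containing $K$, and report one of two outcomes:*

- *small: $\operatorname{vol}O<\nu$; or*
- *tight: $\operatorname{vol}O\ge\nu$ and $\operatorname{vol}(K\cap O_0)\ge\kappa\operatorname{vol}O$.*

*If $\operatorname{vol}O_0<\nu$, this takes $O(1)$ operations. Otherwise the number of operations is*
$$O\Bigl(m^{2d}+\log\frac{\operatorname{vol}O_0}{\max\{\nu,\operatorname{vol}(K\cap O_0)\}}\Bigr).$$

*Proof.* Start a run from $O_0$, and go through the sets $B$ of at most $2d$ constraints, one at a time. In each step, present all probes of the current cell to the oracles in $B$.

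- If a probe $p$ is rejected with answer $a$, cut with $\{a\cdot y\le a\cdot p\}$ and stay with $B$.
- If all probes are accepted, *retire* $B$ and move to the next set.

Report small if the run stops. Report tight if all sets are retired.

Each step costs $O(1)$. There are $O(m^{2d})$ retirements. The cell always contains $K\cap O_0$, so (R2) bounds the number of cuts as claimed.

When $B$ is retired, $K_B\cap O_0$ contains the hull of the probes. By Lemma 3.1 and (R3), its volume is at least $\eta c_d\operatorname{vol}O$, where $O$ is the final cell. If every $B$ is retired, apply the quantitative Helly theorem to the sets $K_i\cap O_0$. It gives $\operatorname{vol}(K\cap O_0)\ge\eta c_d^2\operatorname{vol}O$. ∎

### 3.3. Locating the continuous optimum

The cuts of Lemma 3.2 are valid even when the current tuple is irrelevant. A cut by the objective is different, because it is justified only by a point that satisfies all the constraints. We therefore make objective cuts tentatively, in blocks of about $\sqrt s$. A block that fails retires the tuple responsible for it.

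**Lemma 3.3.** *If $\operatorname{vol}K\ge\kappa$, then a number $\ell$ with $\ell\le\alpha\le\ell+1/2$ can be computed in $O(s+m^{3d}\sqrt s)$ operations.*

*Proof.* Let $b=\max\{b_0,\lceil\sqrt s\rceil\}$, where $b_0$ is a large enough constant. We maintain a cell $O$ and a number $u$ such that
$$\alpha\le u\qquad\text{and}\qquad K\cap\{c\cdot x\le u\}\subseteq O. \tag{3.2}$$
Initially $O=Q$ and $u=\max_Q c\cdot x$.

We stop when $\operatorname{vol}O<\kappa(2R)^{-d}$, where $R=\operatorname{wd}_c(Q)$. At that point $u<\alpha+1/2$. Otherwise $O$ would contain the copy of $K$ scaled about $x^*$ by $1/(2R)$, and its volume would be too large. So we may output $\ell=u-1/2$.

The *candidates* are the sets of at most $d$ constraints. Apply Helly's theorem to the sets $Q\cap K_i$ together with $\{c\cdot x<\alpha\}$. This shows that some candidate $B^*$ has $\min_{K_{B^*}}c\cdot x=\alpha$. We will retire a candidate only after showing that its minimum is less than $\alpha$, so $B^*$ is never retired.

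**A round.** Let $B$ be the first remaining candidate. Put $v=\operatorname{vol}O$ and $h=\operatorname{wd}_c(O)$. Let $\delta$ be the power of two with $2^{-b-1}h<\delta\le2^{-b}h$.

Perform a run from $O$ with floor $2^{-b}v$. In each step, present one probe $p$ to the oracles in $B$. If $p$ is rejected, use the resulting cut. If it is accepted, record it and cut with $\{c\cdot y\le c\cdot p\}$. By (R2), the run takes $O(b)$ steps.

If nothing was recorded, every cut contains $K$. We replace $O$ by the final cell of the run, and the round ends.

Otherwise, let $\gamma$ be the least value of $c\cdot p$ over the recorded points. Then $\min_{K_B}c\cdot x\le\gamma$. Let $O_1$ be the final cell of the run with its objective cuts deleted. We have
$$K\cap O\subseteq O_1\subseteq O\qquad\text{and}\qquad\operatorname{vol}\bigl(O_1\cap\{c\cdot x\le\gamma\}\bigr)<2^{-b}v .$$
Put $O_2=O_1\cap\{c\cdot x\le\gamma+\delta\}$. By Lemma 2.1 applied to $O$,
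$$\operatorname{vol}O_2\le(d+1)2^{-b}v .$$

Apply Lemma 3.2 to $O_2$ with floor $\nu=2^{-b-d(b+1)}v$. Let $O_3$ be the intersection of $O_1$ with the halfspaces it returns. Thus $K\cap O\subseteq O_3\subseteq O$, and the cell returned by the lemma is $O_3\cap\{c\cdot x\le\gamma+\delta\}$. There are three cases.

- **(i) The outcome is tight.** Then $K$ meets $O_2$, so $\alpha\le\gamma+\delta$. Set $u\leftarrow\min\{u,\gamma+\delta\}$ and $O\leftarrow O_2$.

- **(ii) The outcome is small, and some $y\in O_3$ has $c\cdot y\le\gamma$.** Scaling about $y$ by $\delta/h$ maps $O_3$ into $O_3\cap\{c\cdot x\le\gamma+\delta\}$. Hence $\operatorname{vol}O_3\le(h/\delta)^d\nu\le2^{-b}v$. Set $O\leftarrow O_3$.

- **(iii) The outcome is small, and no such $y$ exists.** By (3.2), $x^*\in K\cap O\subseteq O_3$. Hence $\alpha>\gamma\ge\min_{K_B}c\cdot x$. Retire $B$, and leave $O$ and $u$ unchanged.

Every case preserves (3.2). Whenever $O$ is replaced, we also compress it.

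**Analysis.** A round either retires a candidate, or multiplies $\operatorname{vol}O$ by at most $(d+1)2^{-b}/c_d\le2^{-b/2}$. There are therefore $O(s/b+m^d)$ rounds. Each costs $O(b+m^{2d})$, since the floor in the call to Lemma 3.2 is $2^{-O(b)}v$. The product is $O(s+m^{3d}\sqrt s)$. ∎

### 3.4. Finding a flat cap

**Lemma 3.4.** *An instance with oracle constraints can be sliced in $O(s+m^{3d}\sqrt s)$ operations.*

*Proof.* By (3.1), the norm of the largest vertex simplex of a full-dimensional cell is within a constant factor of the widths of that cell. We call it the norm of the cell.

Apply Lemma 3.2 to $Q$ with floor $1$. Suppose that the outcome is small. The resulting cell $O\supseteq K$ is full-dimensional, by Lemma 3.1(1). Reduce a basis for its norm. By (2.1), $\operatorname{wd}_{w_1}(O)=O(1)$, and this slices the instance.

Otherwise $\operatorname{vol}K\ge\kappa$. Compute $\ell$ by Lemma 3.3, which defines the caps.

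To *examine* an index $j$, we obtain a cell $O_j\supseteq K(j)$ with $\operatorname{vol}O_j=O(\operatorname{vol}K(j))$, and reduce a basis for its norm. By Lemma 2.1, this basis is adapted to $K(j)$, and there is a constant $C$ with
$$\operatorname{wd}_{w_1}(O_j)\le C\operatorname{lw}(K(j)).$$
If $\operatorname{wd}_{w_1}(O_j)\le C\omega$, we call $j$ *thin*, and we have an interval of length $O(1)$ containing $w_1\cdot K(j)$. Otherwise we call $j$ *thick*, and $K(j)$ contains a lattice point.

Examine $J$ using the cell already computed, at cost $O(s)$. If $J$ is thin, the instance is sliced. Otherwise, perform a binary search between $a=-1$ and $k=J$. Throughout the search, $a$ is thin or equals $-1$, and $k$ is thick.

To examine the midpoint $j$, apply Lemma 3.2 to $O_k\cap\{c\cdot x\le\ell+2^j\}$ and compress the result. Use the floor $\kappa2^{-d(J+1)}$. By (2.2) this is at most $\operatorname{vol}K(j)$, so the outcome is tight. Again by (2.2), the call costs $O(m^{2d}+k-j)$, and the norms of $O_j$ and $O_k$ are within a factor $2^{O(k-j)}$. Starting from the basis stored for $k$, the reduction costs $O(k-j)$ by Lemma 2.2.

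The differences $k-j$ decrease geometrically, so the search costs $O(s+m^{2d}\log s)$. It ends with $k=a+1$, and Lemma 2.4 applies. ∎

### 3.5. Many constraints

The *answer* for a set of constraints is its optimal lattice point, or the word "infeasible". The next lemma is Clarkson's reduction [Cla95]. We include the proof because we need it for oracles.

**Lemma 3.5.** *An instance with $m$ constraints can be solved with $O(m)$ expected work and an expected $O(1)$ calls to a solver for subsets of $O(\sqrt m)$ constraints.*

*Proof.* Every set of constraints has a subset of size at most $2^d$ with the same answer. We call such a subset a *core*. To see that it exists, apply Doignon's theorem to the sets $Q\cap K_i$. If there is an optimum $z$, add the set $\{c\cdot x<c\cdot z\}$ to the family.

Start with $G=\emptyset$ and repeat the following. Choose a random set $N$ of $\lceil\sqrt m\rceil$ constraints, and solve $G\cup N$. If it is infeasible, stop. Otherwise, let $V$ be the set of constraints that its optimum violates. If $V=\emptyset$, stop. If $|V|\le2^{d+1}\sqrt m$, add $V$ to $G$.

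If a constraint $i$ belongs to $V$, then it belongs to every core of $G\cup N\cup\{i\}$. For a random $i\notin N$, condition on the set $N\cup\{i\}$. Then $i$ is uniform in this set, so $i\in V$ has probability at most $2^d/(|N|+1)$. Hence $\mathbf E|V|\le2^d\sqrt m$, and each iteration stops or enlarges $G$ with probability at least $1/2$.

Fix a core of the whole instance. If the optimum of $G\cup N$ satisfies this core, it is the optimum of the whole instance. So a nonempty $V$ contains a member of the core that is not yet in $G$. Thus $G$ is enlarged at most $2^d$ times. ∎

**Theorem 3.6.** *For every fixed $d$, a linear objective can be minimized over the lattice points of $[-2^s,2^s]^d$ that satisfy $m$ oracle constraints, using $O(m+s)$ oracle calls and arithmetic operations in expectation. The answer is always correct.*

*Proof.* Let $m_0$ be a large constant. Suppose first that $m\le\max\{m_0,s^{1/(6d)}\}$. Lemma 3.4 slices the instance in $O(s)$ operations. Lemma 2.3 and induction on $d$ then solve it in $O(s)$ expected operations.

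For larger $m$, apply Lemma 3.5 recursively. Let $C\ge2$ be a constant that bounds its expected number of calls. For $m>m_0$, each subproblem has at most $\min\{m^{2/3},m/(2C)\}$ constraints. The work outside the base cases is therefore a geometric sum, and totals $O(m)$.

If $m\le s$, the recursion has constant depth, and the base cases cost $O(s)$. If $m=s^t$ with $t>1$, the depth is $O(1+\log t)$, so the expected number of base cases is $O(t^{e})$ for a constant $e$. They cost $O(st^e)=O(s^t)=O(m)$, because $s\ge2$. ∎

### 3.6. A lower bound

**Lemma 3.7.** *Every algorithm that is always correct makes $\Omega(m+s)$ expected oracle calls on some instance.*

*Proof.* Take the objective $x_1$. If all constraints equal $\mathbb R^d$, then every oracle must be called, since an unqueried one could be $\{x_1\ge0\}$.

Now let $K_1=\{x_1\ge t\}$, with $t$ uniform in $\{1,\dots,2^s\}$, and let the other constraints be trivial. The oracle for $K_1$ can use the same vector in every rejection, so each call reveals at most one bit. The output determines $t$, so $s$ calls are needed on average. ∎

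## 4. A deterministic algorithm for linear constraints

With explicit inequalities, linear programming gives $\alpha$ exactly, and we take $\ell=\alpha$. The binary search over the caps then costs $O(m\log s+s)$. We remove the logarithm by a recursion that shrinks the set of constraints and the range of the search together.

### 4.1. Useful operations

The first operation is a standard greedy rounding.

**Lemma 4.1.** *Let $P$ be a nonempty polytope given by $m$ inequalities. In $O(m)$ operations we can find either a hyperplane containing $P$, or a full-dimensional simplex $T\subseteq P$ together with $O(1)$ of the inequalities, whose solution set $P'$ satisfies $\operatorname{wd}_w(P')=O(\|w\|_T)$ for all $w$.*

*Proof.* Let $t_0$ be a vertex of $P$. For $i=1,\dots,d$, choose a nonzero linear function $f_i$ that is constant on $t_0,\dots,t_{i-1}$, and minimize and maximize it over $P$. If the two values agree, we have found a hyperplane. Otherwise, let $t_i$ be the optimal vertex with the larger value of $|f_i(t_i-t_0)|$.

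Let $P'$ be defined by the $2d$ bases found. Every $x\in P'$ satisfies $|f_i(x-t_0)|\le|f_i(t_i-t_0)|$ for all $i$. Write $x-t_0=\sum_j\mu_j(t_j-t_0)$. We have $f_i(t_j-t_0)=0$ for $j<i$, and $|f_i(t_j-t_0)|\le|f_i(t_i-t_0)|$ for $j>i$. Therefore
$$|\mu_i|\le1+\sum_{j>i}|\mu_j|,$$
and so $|\mu_i|\le2^{d-i}$. The width bound follows. ∎

From now on, assume that $K$ is full-dimensional. For a subset $H$ of the constraints, put
$$K_H(j)=K_H\cap\{c\cdot x\le\alpha+2^j\}.$$
Here $\alpha$ and $x^*$ always refer to the whole instance. Since $x^*\in K_H$, the inclusions (2.2) also hold for these sets.

An index $j$ is *flat for $H$* if $\operatorname{lw}(K_H(j))\le\omega$, and *wide for $H$* otherwise. The index $-1$ is flat by convention. The flat indices form an initial segment, and $j^*(H)$ denotes the last of them.

The threshold $\omega$ has to be tested exactly. An approximate test would lose a constant factor at every level of the recursion.

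**Lemma 4.2.** *Suppose that we are given $H$, an index $j\ge0$, and a basis reduced for a norm within a factor $2^\sigma$ of the widths of $K_H(j)$. In $O(1+|H|+\sigma)$ operations we can decide whether $j$ is flat for $H$, and compute the following.*

1. *A basis adapted to $K_H(j)$.*
2. *An outline: a set $G\subseteq H$ of size $O(1)$ with $\operatorname{wd}_w(K_G(j))=O(\operatorname{wd}_w(K_H(j)))$ for all $w$.*
3. *If $j$ is flat, a nonzero integer vector $w$, an interval of length at most $\omega$ containing $w\cdot K_H(j)$, and a certificate: a set $F\subseteq H$ of size at most $2d$ for which $j$ is flat.*
4. *If $j$ is wide, a witness: a set $Y\subseteq K_H(j)$ of $O(1)$ points with $\operatorname{lw}(\operatorname{conv}Y)>\omega$.*

*Proof.* Lemma 4.1 gives a simplex $T$ and the outline. Reduce the basis for $\|\cdot\|_T$ by Lemma 2.2.

Let $C$ be a large enough constant. For every nonzero $w=\sum_ix_iw_i$ with integers $|x_i|\le C$, compute $\operatorname{wd}_w(K_H(j))$ by two linear programs. If some width is at most $\omega$, then $j$ is flat, and the members of $H$ in the two bases form a certificate.

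Otherwise, let $Y$ consist of the vertices of $T$ and all the optimal vertices just found. Every enumerated $w$ has $\operatorname{wd}_w(\operatorname{conv}Y)>\omega$.

The vector $w_1$ was enumerated, so $\|w_1\|_T=\Omega(\omega)$. By (2.1), every integer $w$ with $\operatorname{wd}_w(T)\le\omega$ has bounded coefficients. If $C$ is large enough, all such nonzero $w$ were enumerated. Every other nonzero integer $w$ has $\operatorname{wd}_w(\operatorname{conv}Y)\ge\operatorname{wd}_w(T)>\omega$. Thus $Y$ is a witness. ∎

We call this operation *testing $j$ for $H$*.

**Lemma 4.3.** *Fix $\varepsilon>0$, and let $|H|$ exceed a suitable constant. In $O(|H|)$ operations we can find $N\subseteq H$ with $|N|\le\varepsilon|H|$, such that every point satisfying $N$ violates at most $\varepsilon|H|$ members of $H$.*

*Proof.* Split $H$ into groups of a large constant size $g$. By the $\varepsilon$-net theorem [HW87], each group has a subset of size at most $\varepsilon g/2$ such that every point satisfying the subset violates at most $\varepsilon g/2$ members of the group. Find such a subset by exhaustive search, in $O(1)$ operations. Let $N$ be the union of these subsets and the last, incomplete group. ∎

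### 4.2. The algorithm

The procedure $\textbf{search}(H,a,k)$ receives indices $a<k$ such that:

- $a$ is flat for $H$, with a certificate $F\subseteq H$ (empty if $a=-1$); and
- $k$ is wide for $H$, with a basis adapted to $K_H(k)$.

It returns $j^*(H)$ and a witness for $j^*(H)+1$. The constants $t$, $\varepsilon$ and $m_0$ are chosen in the analysis.

**A.** Test $k$ for $H$. Then perform $t$ steps of binary search, stopping early if $k=a+1$. Each step tests the midpoint, starting from the basis for $k$. It then updates either $a$ and its certificate $F$, or $k$ and its basis, outline $G$ and witness. If $|H|\le m_0$, continue the binary search to the end. If $k=a+1$, return $a$ and the witness for $k$.

**B.** Compute $N$ by Lemma 4.3, and put $W=N\cup F\cup G$.

**C.** Call $\textbf{search}(W,a,k)$, and let it return $(j,Y)$. Test $j+1$ for $H$. If it is wide, return $j$ and the new witness. Otherwise, add to $W$ every member of $H$ that is violated by some point of $Y$, and repeat step C.

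### 4.3. Analysis

**Lemma 4.4.** *The procedure is correct, and performs $O(|H|+k-a)$ operations.*

*Proof.* We first check that the recursive calls are legal. The index $a$ is flat for $W$ because $F\subseteq W$, and $k$ is wide for $W$ because $W\subseteq H$. Since $G\subseteq W$, the widths of $K_W(k)$ and $K_H(k)$ are within a constant factor. So the basis is adapted to $K_W(k)$. The first test in step A computes a fresh basis, so these constant factors do not accumulate along the recursion.

The index $j$ returned in step C is flat for $W$, and hence flat for $H$. If $j+1$ is wide for $H$, then $j=j^*(H)$, and the output is correct.

Suppose instead that $j+1\le j^*(H)$. Let $F^*\subseteq H$ be a fixed certificate for $j^*(H)$. The points of $Y$ lie in $Q$ and satisfy $c\cdot x\le\alpha+2^{j^*(H)}$. If they all satisfied $F^*$, then $\operatorname{conv}Y$ would lie in $K_{F^*}(j^*(H))$, which has lattice width at most $\omega$. This is impossible for a witness.

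So some point of $Y$ violates a member of $F^*$. That member was not in $W$, because $Y$ satisfies $W$, and it is now added. As $|F^*|\le2d$, there are at most $2d+1$ recursive calls.

Write $m=|H|$, and let $\sigma$ be the initial value of $k-a$. Each point of a witness satisfies $N$, so it violates at most $\varepsilon m$ constraints. Hence $|W|=O(\varepsilon m+1)$ throughout. Choose $\varepsilon$ and then $m_0$ so that $|W|\le m/(4d+2)$ whenever $m>m_0$.

If step B is reached, then $2\le k-a\le\lceil\sigma/2^t\rceil$, so $k-a\le2\sigma/2^t$. Choose $t$ with $2^t\ge8d+4$, which gives $k-a\le\sigma/(4d+2)$.

By (2.2) and Lemma 4.2, a test costs $O(m+k-a)$, for the current values of $a$ and $k$. When $m\le m_0$, the whole binary search therefore costs $O(\sigma)$. In general, the cost satisfies
$$\mathcal T(m,\sigma)\le O(m+\sigma)+(2d+1)\,\mathcal T\Bigl(\frac m{4d+2},\frac\sigma{4d+2}\Bigr),$$
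and this gives $\mathcal T(m,\sigma)=O(m+\sigma)$. ∎

**Theorem 4.5.** *For every fixed $d$, a linear objective can be minimized over the lattice points of $[-2^s,2^s]^d$ that satisfy $m$ linear inequalities with $O(s)$-bit coefficients, by a deterministic algorithm that performs $O(m+s)$ arithmetic operations.*

*Proof.* Linear programming detects whether $K$ is empty, and otherwise gives $\alpha$. If Lemma 4.1 finds a hyperplane containing $K$, the instance is sliced.

Otherwise, let $H$ be the set of all constraints. Test $J$ for $H$, starting from the standard basis, at cost $O(m+s)$. If $J$ is flat, the instance is sliced.

If $J$ is wide, compute $j=j^*(H)$ by $\textbf{search}(H,-1,J)$. If $j\ge0$, test $j$ once more to obtain its direction and interval. The cap $K(j+1)$ is wide, so it contains a lattice point, and Lemma 2.4 slices the instance.

Lemma 2.3 and induction on $d$ complete the proof. ∎

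## 5. Application: unbounded and polynomial programs

**Corollary 5.1.** *In fixed dimension, an integer linear program with $m$ constraints, in which each constraint and the objective have encoding length at most $s$, can be solved deterministically with $O(m+s)$ arithmetic operations.*

*Proof.* If the program is feasible, it has a feasible point of encoding length $O(s)$. If its optimum is finite, the optimum is attained at such a point [Sch86, Section 17.1]. A feasible program is unbounded exactly when its linear relaxation is unbounded. So one linear program and one application of Theorem 4.5, with a box of side $2^{O(s)}$, suffice. ∎

**Corollary 5.2.** *Let $f,g_1,\dots,g_m$ be convex polynomials of fixed degree, in a fixed number of variables, with $s$-bit integer coefficients. Then $f$ can be minimized over the lattice points of $Q$ that satisfy $g_i\le0$ for all $i$, with $O(m+s)$ expected arithmetic operations.*

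*Proof.* Add an integer variable $y$ and the constraint $f(x)-y\le0$, and minimize $y$. Its optimal value has $O(s)$ bits, so we may enlarge the box and keep the inequalities of $Q$ as constraints.

If a convex constraint $g\le0$ is violated at $p$, then $\nabla g(p)$, with its denominators cleared, is a valid oracle answer. If this gradient vanishes, the constraint is infeasible and we can stop. Each oracle call thus takes $O(1)$ operations, and Theorem 3.6 applies. ∎

## 6. Conclusion and open problems

In every fixed dimension, the cost of integer programming is the sum of a term linear in the number of constraints and a term linear in the bit length. This remains true, in expectation, when the constraints are convex sets given only by oracles. We close with three questions.

**(A)** Can Theorem 3.6 be derandomized? Randomness is used only in Lemma 3.5. The nets of Lemma 4.3 require explicit constraints, so they are not available for oracles.

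**(B)** Our bounds count arithmetic operations. Is there an algorithm whose bit complexity is that of $O(m)$ multiplications and $O(1)$ greatest common divisor computations on $O(s)$-bit numbers?

**(C)** We made no attempt to control the dependence on $d$. Can the bound $O(m+s)$ be achieved with a constant comparable to the $(\log d)^{O(d)}$ factor of [RR23]?
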